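# Cyclic proofs for inductive definitions, level by level and without arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that cyclic and inductive proofs derive the same formulas in classical first-order logic with positive inductive definitions. No arithmetic is assumed, and least and greatest fixed points may be interleaved. Without interleaving, the nesting depth of definitions is preserved. Hence $\mathsf{CID}_n$ and $\mathsf{ID}_n$ have the same theorems for every $n\ge1$, in the full language, and the same holds for $\mathsf{ID}_{<\omega}$, for transfinite iterations and for $\mu\mathsf{PA}$. The known equivalences for $\mathsf{ID}_{<\omega}$ and $\mu\mathsf{PA}$ cover arithmetical formulas only.

Our simulation introduces auxiliary inductive predicates, and we prove that it must. There is a single operator whose inductive theory is conservative over Peano Arithmetic, while its cyclic theory has all the arithmetical theorems of $\mathsf{ID}_1$.

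## 1 Introduction

A *cyclic proof* may refer back to its own conclusions, provided that every infinite path through it forces an infinite descent. The idea goes back to Niwiński and Walukiewicz [13]. Brotherston and Simpson developed it for first-order logic with inductive definitions, and conjectured that cycles prove no more than explicit induction does [3]. Berardi and Tatsuta refuted this for a fixed stock of definitions [2]. They also showed that it holds for finitary definitions once Peano Arithmetic ($\mathsf{PA}$) is added [1], and Simpson independently proved that Cyclic Arithmetic is equivalent to $\mathsf{PA}$ [16].

Less is known for arbitrary positive definitions. Das and Melgaard introduced a cyclic counterpart $\mathsf{CID}_{<\omega}$ of the theory $\mathsf{ID}_{<\omega}$ of finitely iterated definitions, and showed that the two have the same *arithmetical* theorems [6]. They named the individual levels, finite and transfinite, as further work. Curzi and Melgaard obtained arithmetical equivalence for $\mu\mathsf{PA}$, where fixed points may be interleaved [5]. Both arguments formalise soundness in second-order arithmetic and then invoke a conservation theorem, which is the source of the restriction to arithmetical formulas. Direct translations are due to Sprenger and Dam [17], Leigh and Wehr [11], and Grotenhuis and Otten [8]. Their target systems come equipped with ordinals, numbers or primitive well-founded relations on which to perform induction.

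Our main result, Theorem 5.1, is that cyclic and inductive proofs derive the same formulas over *any* first-order signature and base theory, with no such equipment. It applies to the full first-order $\mu$-calculus, and separately to each level of the hierarchy of iterated definitions. So the Brotherston–Simpson conjecture becomes true when the language is closed under positive definitions. One may ask for more, namely equivalence over $\mathsf{PA}$ for each fixed definition, as in [1]. We show that this is false, and that the gap can be as large as the main theorem permits (Theorem 7.1).

We prove that cyclic proofs are sound in every model of the inductive theory. Such a model may be ill-founded, and may have no coding of sequences, so neither ordinals nor infinite branches are available. We replace ordinals by Moschovakis' stage comparison relations [12], and use them to define signatures in the style of Streett and Emerson [18]. We replace infinite branches by size-change graphs [10] and a first-order form of the termination theorem of Podelski and Rybalchenko [14], whose relevance to cyclic proofs was shown in [1]. These tools are known. What is new is that the induction axioms alone support the whole argument, without any increase in depth.

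Sections 2 and 3 set up the inductive and cyclic systems. Section 4 treats stage comparison, and Section 5 proves the main theorem. Section 6 derives the consequences for arithmetic, and Section 7 gives the counterexample.

## 2 Syntax and semantics of inductive definitions

### 2.1 Languages with fixed points

Fix any first-order signature with equality. Formulas are in negation normal form, and may contain predicate variables $X,Y,\dots$ of any arity. If $\neg X$ has no free occurrence in $\varphi$, then $\mu X\vec x.\varphi$ and $\nu X\vec x.\varphi$ are *predicates*. Applying a predicate $A$ to terms gives a formula $A(\vec t)$. The body $\varphi$ may have further free variables of either kind. Negation is defined by De Morgan duality, with
$$\neg(\mu X\vec x.\varphi)(\vec t)=(\nu X\vec x.\neg\varphi[\neg X/X])(\vec t).$$

A predicate is *closed* if it has no free predicate variables, and *open* otherwise. A closed predicate may have free individual variables. The *depth* of an expression is its maximal nesting of $\mu$ and $\nu$.

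**Definition 2.1 (Languages).** $\mathcal L_\mu$ consists of all formulas without free predicate variables. $\mathcal L_{<\omega}$ consists of those in which every predicate is closed, and $\mathcal L_n$ of the $\mathcal L_{<\omega}$-formulas of depth at most $n$. Throughout, $\mathcal L$ is any one of these languages.

In a closed predicate $A$, consider the maximal occurrences of terms that contain no variable bound in $A$. Replacing them, from left to right, by distinct variables $\vec z$ gives the *shape* $\mathsf A(\vec z)$ of $A$. Thus $A=\mathsf A(\vec s)$ for some terms $\vec s$. Substitution of terms changes $\vec s$ but not the shape. We may therefore regard $\mathcal L$ as an ordinary first-order language with one relation symbol for each closed $\mu$-shape, and use the completeness theorem.

### 2.2 Inductive theories and their models

**Definition 2.2 (Inductive theory).** $\mathsf{Ind}(\mathcal L)$ consists of the universal closures of the following formulas, for all $A=\mu X\vec x.\varphi$ and $\psi$ in $\mathcal L$:

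- (Pre) $\ \varphi(A,\vec x)\to A(\vec x)$;
- (Least) $\ \forall\vec x(\varphi(\psi,\vec x)\to\psi(\vec x))\to\forall\vec x(A(\vec x)\to\psi(\vec x))$.

Let $M$ be a model of $\mathsf{Ind}(\mathcal L)$. *Definable* means $\mathcal L$-definable with parameters, and free predicate variables range over definable relations. As usual, positive formulas define monotone operators on these relations. Each $\mu$-predicate is a fixed point and is the least definable pre-fixed point, and dually for $\nu$. In particular, an inclusion between two operators passes to their least fixed points and to their greatest fixed points.

An operator is *admissible* if it is defined by a formula $\varphi(X,\vec x)$ with $\mu X\vec x.\varphi$ in $\mathcal L$. We also count finite disjoint unions of definable subsets of powers of $M$ as definable, and allow operators on them. If $|M|\ge2$ this adds nothing, since two distinct parameters supply tags. If $|M|=1$ these sets are finite, all their subsets are definable at depth $0$, and monotone operators on them have least fixed points outright.

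**Observation 2.3 (Sections).** *If an admissible operator acts separately on each section of its domain, then the sections of its least fixed point are the least fixed points of the separate operators.*

Indeed, these sections are pre-fixed. For leastness, extend a pre-fixed point in one section by taking all other sections to be full.

## 3 Cyclic proofs for inductive definitions

### 3.1 Rules, traces and progress

A *sequent* is a finite set $\Gamma$ of $\mathcal L$-formulas, asserting that they are not all true. We read $\Gamma\Rightarrow\Delta$ as $\Gamma,\neg\Delta$, so a proof of a formula $\chi$ is a proof of the sequent $\neg\chi$.

Given a set $T$ of sentences, the initial sequents are those containing $\varphi$ and $\neg\varphi$, those containing $t\ne t$, and those containing $\neg\varphi$ with $\varphi\in T$. The rules are:

$$\frac{\Gamma}{\Gamma,\Gamma'}\,\mathsf w\qquad \frac{\Gamma}{\theta(\Gamma)}\,\mathsf{sub}\qquad \frac{\Gamma,\varphi\quad\Gamma,\neg\varphi}{\Gamma}\,\mathsf{cut}\qquad \frac{\Gamma(s,t)}{\Gamma(t,s),s=t}\,{=}$$

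$$\frac{\Gamma,\varphi,\psi}{\Gamma,\varphi\wedge\psi}\qquad \frac{\Gamma,\varphi\quad\Gamma,\psi}{\Gamma,\varphi\vee\psi}\qquad \frac{\Gamma,\varphi(t)}{\Gamma,\forall x\varphi}\qquad \frac{\Gamma,\varphi(y)}{\Gamma,\exists x\varphi}\qquad \frac{\Gamma,\varphi(A,\vec t)}{\Gamma,A(\vec t)}$$

Here $y$ is fresh, and in the last rule, *unfolding*, $A$ is $\mu X\vec x.\varphi$ or $\nu X\vec x.\varphi$.

Formulas of a conclusion are *linked* to formulas of a premiss as follows.

- In the second row, the principal formula is linked to each auxiliary formula. For unfolding, we call this a *$\mu$-link* or *$\nu$-link*, and its depth is that of $A$.
- In $\mathsf{sub}$, $\theta(\varphi)$ is linked to $\varphi$. In the equality rule, $\psi(t,s)$ is linked to $\psi(s,t)$.
- Except in $\mathsf{sub}$, a formula occurring in both sequents is linked to itself.

**Definition 3.1 (Cyclic proofs).** A *trace* is a sequence of consecutive links along a tail of an infinite branch. It is *progressing* if, for some $p$, it has infinitely many $\mu$-links of depth $p$ and only finitely many $\mu$- or $\nu$-links of smaller depth. A *cyclic proof from $T$* is a possibly infinite derivation with finitely many distinct subderivations, in which every infinite branch has a progressing trace.

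**Remark 3.2 (Other presentations).** The usual condition for the $\mu$-calculus asks that the outermost predicate unfolded infinitely often be a least fixed point. That predicate occurs, up to terms, inside all the others unfolded infinitely often, so it has least depth and our condition holds. The calculus of [5] is dual to ours and uses lists, and passing to sets only adds links.

In the two-sided calculus of [6], the negation rules become repetitions. A progressing trace there stays on the left and passes from principal to auxiliary formula infinitely often. It therefore has infinitely many $\mu$-links and no $\nu$-links, and is progressing in our sense.

### 3.2 From induction to cycles

The following direction is standard, cf. [5, 6].

**Proposition 3.3 (Induction to cycles).** *If $T+\mathsf{Ind}(\mathcal L)\vdash\chi$, then $\chi$ has a cyclic $\mathcal L$-proof from $T$.*

*Proof.* The rules are complete for first-order logic, and (Pre) needs just one unfolding. For (Least), let $H$ be its hypothesis and let $S$ be the sequent $H,A(\vec x),\neg\psi(\vec x)$. Unfolding $A$ and instantiating $H$ reduces $S$ to $H,\varphi(A,\vec x),\neg\varphi(\psi,\vec x)$.

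Decompose the last two formulas in parallel, through sequents $H,\xi(A),\neg\xi(\psi)$. Here $\xi$ is a subformula of $\varphi$ with the inner predicate variables replaced by the predicates binding them. If $X$ is not free in $\xi$, the sequent is initial. If $\xi=X(\vec t)$, return to $S$ by substitution. If $\xi$ applies an inner predicate, use substitution to rename its arguments to its bound variables, and unfold both formulas. Only finitely many sequents arise.

On the trace from $A$, every other unfolded predicate contains $A$ and so is deeper. Hence a branch that returns to $S$ infinitely often is progressing. On any other infinite branch, the outermost inner predicate unfolded infinitely often occurs in all the others. It is a $\mu$-predicate on one of the two parallel traces, and that trace is progressing. ∎

Without open predicates, this construction unfolds only $A$, keeps its trace on the left, and introduces no new predicates. It therefore also works in the calculus of [6].

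## 4 Stage comparison in arbitrary models

Work in a model of $\mathsf{Ind}(\mathcal L)$. A *prewellorder* is a definable total preorder in which every nonempty definable set has a least element. Finite lexicographic products of prewellorders are prewellorders.

The next result is an axiomatic form of the Stage Comparison Theorem [12]; see Sato [15] for earlier use of stage comparison in axiomatic theories. We give a proof because we need it without coding and without extra depth.

**Proposition 4.1 (Stage comparison).** *Let $F$ be an admissible operator on $D$, with least fixed point $I$. There is a prewellorder of $D$, with strict part $<$, such that the sets $S_y=\{x:x<y\}$ satisfy:*

*(a) $S_y\subseteq I$, with equality if $y\notin I$;*

*(b) $x\in F(S_x)$ for every $x\in I$.*

*If $\mathcal L\subseteq\mathcal L_{<\omega}$ and $F$ has depth $d$, then $<$ has depth at most $d+1$.*

*Proof.* For $Z\subseteq D\times D$ write $Z_y=\{x:(x,y)\in Z\}$, and put
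$$G(Z)=\{(x,y): x\in F(Z_y)\text{ and }y\notin F(\{u:x\notin F(Z_u)\})\}.$$
This is positive in $Z$. If $\mathcal L\subseteq\mathcal L_{<\omega}$, the argument of $F$ lies under no fixed point binder, so $G$ has the same depth as $F$. Thus $G$ is admissible. Let $<$ be its least fixed point.

Write $x\preceq y$ for $x\in F(S_y)$, and put $N_x=\{u:x\not\preceq u\}$. Then
$$x<y\iff x\preceq y\text{ and }y\notin F(N_x).\tag{1}$$
Since $G(I\times D)\subseteq I\times D$, we have $S_y\subseteq I$. Hence $x\preceq y$ implies $x\in I$.

*Step 1: if $y\preceq z$ then $S_y\subseteq S_z$.* Let $Z$ be the set of pairs $x<y$ such that $x<z$ whenever $y\preceq z$. We show $G(Z)\subseteq Z$. If $u\preceq z$ then $Z_u\subseteq S_z$, so
$$x\in F(Z_u)\text{ and }u\preceq z\implies x\preceq z.\tag{2}$$
Let $(x,y)\in G(Z)$. Then $x<y$ by monotonicity. Suppose $y\preceq z$, so that $x\preceq z$ by (2). We have $y\in F(S_z)$ but $y\notin F(\{u:x\notin F(Z_u)\})$, so some $u<z$ has $x\in F(Z_u)$. By (2), $N_x\subseteq N_u$, and by (1), $z\notin F(N_u)$. Hence $z\notin F(N_x)$, and $x<z$ as required.

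It follows that $\preceq$ and $<$ are transitive.

*Step 2: an induction principle.* Call a definable set *initial* if it is downward closed under $\preceq$. We claim that
$$Q\text{ initial and }x\in F(Q)\implies S_x\subseteq Q.\tag{3}$$
Indeed, if $w<x$ then $x\notin F(N_w)$, so $Q\not\subseteq N_w$. Thus $w\preceq u$ for some $u\in Q$, and $w\in Q$.

Now let $P$ be definable, and suppose $F(Q)\subseteq P$ for every initial $Q\subseteq P$. We claim $I\subseteq P$. Take the initial set $Q=\{x\in P:\forall u\preceq x\ (u\in P)\}$. If $x\in F(Q)$ then $x\in P$, and by (3) every $u\preceq x$ lies in $F(S_x)\subseteq F(Q)\subseteq P$. So $F(Q)\subseteq Q$, and $I\subseteq Q\subseteq P$.

*Step 3: well-foundedness.* Let $P$ be definable, with $x\in P$ whenever $S_x\subseteq P$. By (3) and Step 2, $I\subseteq P$. Since every $S_x$ is contained in $I$, we get $P=D$. So every nonempty definable set has a $<$-minimal element, and in particular $<$ is irreflexive.

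*Step 4: comparability.* Let $P=\{x:\forall y\,(x\preceq y\text{ or }y<x)\}$. First,
$$c\in P\implies c<y\text{ or }y\preceq c.\tag{4}$$
For suppose $y\not\preceq c$. Then $y\not<c$, so $c\preceq y$. Also $N_c\subseteq S_c$ and $y\notin F(S_c)$, so $c<y$ by (1).

Let $Q\subseteq P$ be initial. By (4), $Q\subseteq S_y$ for every $y\notin Q$. Take $x\in F(Q)\setminus Q$. If $y\in Q$ then $y<x$. If $y\notin Q$ then $x\in F(Q)\subseteq F(S_y)$, that is, $x\preceq y$. So $x\in P$. Thus $F(Q)\subseteq P$, and Step 2 gives $I\subseteq P$.

Taking $y=x$ in the definition of $P$ gives (b). If $y\notin I$, then (4) gives $I\subseteq S_y$, which completes (a).

Finally, for all $x,y$ we have $x<y$ or $S_y\subseteq S_x$. This follows from (4) and Step 1 if $x\in I$, and from (a) otherwise. Also $x<y$ implies $S_x\subsetneq S_y$. So $<$ is the strict part of the total preorder $S_x\subseteq S_y$, which is a prewellorder by Step 3. ∎

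## 5 Simulating cyclic proofs by induction

This section proves our main result.

**Theorem 5.1 (Equivalence).** *Let $\mathcal L$ be $\mathcal L_n$, $\mathcal L_{<\omega}$ or $\mathcal L_\mu$ over any signature, and let $T$ be a set of $\mathcal L$-sentences. An $\mathcal L$-formula has a cyclic $\mathcal L$-proof from $T$ if and only if it is provable in $T+\mathsf{Ind}(\mathcal L)$.*

Fix a cyclic proof $\pi$ from $T$ and a model $M$ of $T+\mathsf{Ind}(\mathcal L)$. By Proposition 3.3 and completeness, it suffices to show that no assignment in $M$ *satisfies* the end-sequent, that is, makes all its formulas true.

### 5.1 Approximating formulas

Let $m$ be the greatest depth in $\pi$. Let $\mathcal S$ be the finite set of shapes of closed $\mu$-predicates occurring anywhere in $\pi$. In this subsection we consider only formulas whose closed $\mu$-predicates have shapes in $\mathcal S$. This includes the bodies of those shapes.

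We define prewellordered sets $(D_p,<_p)$ for $1\le p\le m$. Given $\mathbf a\in D_1\times\dots\times D_m$, the formula $\varphi^{\mathbf a}$ is obtained from $\varphi$ by replacing each closed $\mu$-predicate $A=\mathsf A(\vec s)$ that lies inside no other by
$$A^{\mathbf a}(\vec t)\ :=\ \langle\mathsf A,\mathbf a_{<p},\vec s,\vec t\rangle<_p a_p,\qquad\text{where $p$ is the depth of $A$.}$$
If $\varphi$ has depth less than $p$, then $\varphi^{\mathbf a}$ involves only $\mathbf a_{<p}$ and the orders of index less than $p$. So we may proceed by recursion on $p$.

The set $D_p$ consists of a point $\infty$ and all tuples $\langle\mathsf A,\mathbf b,\vec c,\vec e\rangle$ such that:

- $\mathsf A(\vec z)=\mu X\vec x.\varphi(X,\vec x,\vec z)$ is a shape in $\mathcal S$ of depth $p$;
- $\mathbf b\in D_1\times\dots\times D_{p-1}$;
- $\vec c$ and $\vec e$ are values in $M$ for $\vec z$ and $\vec x$.

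Define an operator $F_p$ on $D_p$ by $\infty\notin F_p(Z)$ and
$$\langle\mathsf A,\mathbf b,\vec c,\vec e\rangle\in F_p(Z)\iff\varphi^{\mathbf b}\big(\{\vec x:\langle\mathsf A,\mathbf b,\vec c,\vec x\rangle\in Z\},\vec e,\vec c\big).$$
The replaced predicates do not contain $X$, so $F_p$ is positive. Let $<_p$ be given by Proposition 4.1.

This construction stays inside $\mathcal L$. Indeed, suppose $\mathcal L\subseteq\mathcal L_{<\omega}$ and, inductively, that $<_q$ has depth at most $q$ for each $q<p$. Then $F_p$ has depth less than $p$, and its argument lies under no fixed point binder. So $F_p$ is admissible and $<_p$ has depth at most $p$. In particular, $\varphi^{\mathbf a}$ is no deeper than $\varphi$.

**Lemma 5.2 (Approximants).**

1. *The map $\varphi\mapsto\varphi^{\mathbf a}$ commutes with $\wedge,\vee,\forall,\exists$ and with substitution of terms.*
2. *If $A=\mu X\vec x.\varphi$ is closed and has depth $p$, then $A^{\mathbf a}\subseteq\mu X\vec x.\varphi^{\mathbf a}$, with equality if $a_p=\infty$.*
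3. *$\varphi^{\mathbf a}$ implies $\varphi$, and the converse holds for $\mathbf a=(\infty,\dots,\infty)$.*
4. *Suppose $\pi$ unfolds $A(\vec t)$ to $\varphi(A,\vec t)$, where $A$ has depth $p$. If $A(\vec t)^{\mathbf a}$ holds, then $\varphi(A,\vec t)^{\mathbf b}$ holds for some $\mathbf b$ with $\mathbf b_{<p}=\mathbf a_{<p}$. We may take $b_p<_pa_p$ if $A$ is a $\mu$-predicate, and $b_p=a_p$ otherwise.*

*Proof.* Item 1 holds because substitution preserves shapes. Item 2 follows from Proposition 4.1(a) and Observation 2.3. Item 3 follows by induction on $\varphi$, for all definable values of its free predicate variables, using item 2 and comparison of fixed points.

For item 4, put $\mathbf b_{<p}=\mathbf a_{<p}$ and $b_q=\infty$ for $q>p$. If $A=\mathsf A(\vec s)$ is a $\mu$-predicate, put $b_p=\langle\mathsf A,\mathbf a_{<p},\vec s,\vec t\rangle$. Then $b_p<_pa_p$, so Proposition 4.1 gives $b_p\in F_p(S_{b_p})$. This says that
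$$\varphi^{\mathbf b}(A^{\mathbf b},\vec t)\tag{5}$$
holds. If $A$ is a $\nu$-predicate, put $b_p=a_p$. Then $A^{\mathbf a}=A^{\mathbf b}=\nu X\vec x.\varphi^{\mathbf b}$ is a fixed point, and (5) holds again.

It remains to prove $\xi(A)^{\mathbf b}\leftrightarrow\xi^{\mathbf b}(A^{\mathbf b})$, by induction on the subformulas $\xi(X)$ of $\varphi$. The only nontrivial case is a predicate $B$ in which $X$ is free. As $B$ is open, $B^{\mathbf b}$ is the fixed point of its translated body.

The same is true of $B(A)^{\mathbf b}$. This is immediate unless $B(A)$ is a closed $\mu$-predicate. In that case it properly contains $A$, so it has depth $q>p$. Then $b_q=\infty$ and item 2 applies. The two translated bodies are equivalent by the induction hypothesis, so their fixed points agree. ∎

### 5.2 Following a countermodel

Let $\varphi$ be a formula of $\pi$ that is true under an assignment $\rho$. Its *signature* is a lexicographically least $\mathbf a$ such that $\varphi^{\mathbf a}$ is true under $\rho$. This exists by Lemma 5.2(3), and is unique up to equivalence in the preorder. Write $\|\varphi\|^p_\rho$ for its first $p$ coordinates. Lexicographic comparisons between these values are definable relations on assignments.

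**Lemma 5.3 (Descent at one inference).** *Suppose $\rho$ satisfies the conclusion of an inference of $\pi$. Then some $\rho'$ satisfies some premiss, in such a way that for every link from $\varphi$ to $\varphi'$ and every $p$,*
$$\|\varphi'\|^p_{\rho'}\le\|\varphi\|^p_\rho$$
*unless it is a $\mu$- or $\nu$-link of depth less than $p$. The inequality is strict for a $\mu$-link of depth $p$.*

*Proof.* No assignment satisfies an initial sequent. Give any new free variables arbitrary values, except as follows.

- For $\mathsf{sub}$, let $\rho'(x)$ be the value of $\theta(x)$ under $\rho$.
- For $\mathsf{cut}$, choose the premiss whose cut formula is true.
- For $\vee$ and $\exists$, let $\mathbf a$ be the signature of the principal formula, and choose a disjunct or witness that is true at $\mathbf a$. Assign the witness to the eigenvariable. The auxiliary formula is true by Lemma 5.2(3).

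For every link other than a $\mu$- or $\nu$-link, Lemma 5.2(1) now shows that $\varphi'$ is true under $\rho'$ at the signature of $\varphi$. So the whole signature does not increase. For $\mu$- and $\nu$-links, apply Lemma 5.2(4). ∎

### 5.3 Descent without infinite branches

A set $B$ is *$R$-serial* if each of its elements has an $R$-successor in $B$. Call a definable relation $R$ *terminating* if no nonempty definable set is $R$-serial. The following is a definable version of a theorem of Geser [7], for two relations, and of Podelski and Rybalchenko [14].

**Lemma 5.4 (Transitive unions).** *If $R=R_1\cup\dots\cup R_k$ is transitive and each $R_i$ is terminating, then $R$ is terminating.*

*Proof.* Suppose $B_0$ is nonempty, definable and $R$-serial. Let $B_i$ be the definable set of elements of $B_{i-1}$ with no $R_i$-successor in $B_{i-1}$. We show by induction that $B_i$ is nonempty and $R$-serial.

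Given $x\in B_{i-1}$, let $C$ be the nonempty set of its $R$-successors in $B_{i-1}$. Some $y\in C$ has no $R_i$-successor in $C$. By transitivity, any $R_i$-successor of $y$ in $B_{i-1}$ would lie in $C$. So $y\in B_i$. Thus every element of $B_{i-1}$ has an $R$-successor in $B_i$, which proves the claim.

But no $R_i$ holds between elements of $B_k$, a contradiction. ∎

### 5.4 Completing the argument

*Proof of Theorem 5.1.* View $\pi$ as a finite graph. A *state* is a pair $(v,\rho)$, where $v$ is a node and $\rho$ is an assignment to the free variables of its sequent that satisfies it. The states form a definable set. We show that it is empty.

A *measure* at $v$ is a pair $(\varphi,p)$, with $\varphi$ in the sequent at $v$ and $1\le p\le m$. Its value at $(v,\rho)$ is $\|\varphi\|^p_\rho$. Each link from $\varphi$ to $\varphi'$ gives an *arc* from $(\varphi,p)$ to $(\varphi',p)$, unless it is a $\mu$- or $\nu$-link of depth less than $p$. The arc is *strict* for a $\mu$-link of depth $p$.

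For a nonempty finite path $w$ from $u$ to $v$, let $R_w$ relate a state at $u$ to a state at $v$ when the following holds. Whenever a chain of arcs along $w$ joins two measures, the value of the second is at most that of the first, and is smaller if the chain contains a strict arc.

Each $R_w$ is specified by its endpoints and a set of inequalities between finitely many measures. So there are only finitely many such relations, and each is definable. A step of $R_w$ followed by a step of $R_{w'}$ is a step of $R_{ww'}$, so their union $R$ is transitive. By Lemma 5.3, the set of all states is $R$-serial. By Lemma 5.4, it now suffices to show that each $R_w$ is terminating.

If $u\ne v$, two consecutive $R_w$-steps are impossible. If $u=v$, consider the branch that reaches $v$ and then repeats $w$ forever. It has a progressing trace, a tail of which gives a chain of arcs with infinitely many strict ones. On this chain some measure recurs at the start of infinitely many repetitions of $w$. So, for some $k\ge1$, a chain along $w^k$ joins that measure to itself and contains a strict arc.

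In a nonempty definable $R_w$-serial set, all states are at $v$. Choose one at which this measure is least. Taking $k$ steps inside the set yields a smaller value, a contradiction. ∎

## 6 Arithmetical theories

### 6.1 Finite iterations and general inductive definitions

The language of $\mathsf{ID}_{<\omega}$ in [6] extends that of arithmetic by the unary closed predicates $I_\varphi=\mu Xx.\varphi$ without individual parameters, nested to any depth. Its axioms are those of $\mathsf{PA}$, with induction for all formulas, together with (Pre) and (Least). The cyclic system $\mathsf{CID}_{<\omega}$ has as axioms Robinson's $\mathsf Q$ and $\forall x\,N(x)$, where $N$ is the inductive predicate generated by zero and successor.

Let $\mathsf{ID}_n$ and $\mathsf{CID}_n$ be the restrictions of these systems to depth at most $n$. The systems $\mu\mathsf{PA}$ and $\mathsf C\mu\mathsf{PA}$ of [5] allow all unary predicates of $\mathcal L_\mu$.

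**Corollary 6.1 (Full equivalence at every level).** *For each $n\ge1$, $\mathsf{CID}_n$ and $\mathsf{ID}_n$ prove exactly the same formulas. So do $\mathsf{CID}_{<\omega}$ and $\mathsf{ID}_{<\omega}$, and so do $\mathsf C\mu\mathsf{PA}$ and $\mu\mathsf{PA}$.*

*Proof.* The cyclic systems contain the inductive ones by Proposition 3.3, since numerical induction follows from (Least) for $N$.

Conversely, by Remark 3.2 and Theorem 5.1, a theorem of $\mathsf{CID}_n$ holds in every model of $\mathsf{ID}_n+\mathsf{Ind}(\mathcal L_n)$. Every model of $\mathsf{ID}_n$ expands definably to such a model. To see this, proceed by induction on depth, interpreting a shape $\mathsf A(\vec z)=\mu X\vec x.\varphi$ through the unary operator that acts as $\varphi$ on codes $\langle\vec z,\vec x\rangle$, separately for each $\vec z$. This does not raise depth. Observation 2.3 gives (Pre) and (Least), and the original predicates keep their meanings because least fixed points are unique. Completeness now gives the result for $\mathsf{ID}_n$, and hence for $\mathsf{ID}_{<\omega}$.

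For $\mu\mathsf{PA}$, argue in the same way with $\mathcal L_\mu$. Here it suffices to replace each tuple of arguments by its code. ∎

### 6.2 Transfinite iterations

Let $\sqsubset$ be an arithmetical relation of order type $\alpha\ge\omega$, which $\mathsf{PA}$ proves to be a strict linear order of all numbers. For each arithmetical $\varphi(X,Y,x,y)$ positive in $X$, add a binary symbol $P_\varphi$. Write $\varphi_y(X,x)$ for the result of replacing $Y(z,u)$ by $z\sqsubset y\wedge P_\varphi(z,u)$.

As in [4], $\mathsf{ID}_\alpha$ extends $\mathsf{PA}$ by numerical and $\sqsubset$-induction for all formulas, and by (Pre) and (Least) for $P_\varphi(y,-)$ with respect to $\varphi_y$.

We define $\mathsf{CID}_\alpha$ on the pattern of [6]. It unfolds $P_\varphi(s,t)$ to $\varphi_s(P_\varphi(s,-),t)$, and likewise for the negations. Its axioms are $\mathsf Q$, $\forall x\,N(x)$ and $\forall x\,W(x)$, where $W$ is the accessible part of $\sqsubset$. Both $N$ and $W$ are of the form $P_\varphi(0,-)$. A trace is progressing if it unfolds unnegated atoms infinitely often and never unfolds a negated atom.

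**Theorem 6.2 (Transfinite levels).** *$\mathsf{CID}_\alpha$ and $\mathsf{ID}_\alpha$ prove exactly the same formulas.*

*Proof.* The construction of Proposition 3.3 gives (Least), and the two induction schemes follow from its instances for $N$ and $W$.

Conversely, fix a cyclic proof and a model of $\mathsf{ID}_\alpha$. For each $P_\varphi$ in the proof, let $G_y$ be the operator built from $\varphi_y$ in Proposition 4.1. Its least fixed point is definable uniformly in $y$. Indeed, take a single operator form with two tagged components, running $\varphi$ and the corresponding $G$ respectively. Let both read $Y$ from the first component of the lower levels. By $\sqsubset$-induction and Observation 2.3, the first component at level $y$ is $P_\varphi(y,-)$. So the second is the least fixed point of $G_y$.

The proof of Proposition 4.1 uses no other fixed points, so it yields prewellorders $<_{\varphi,y}$. Order the triples $\langle\varphi,y,x\rangle$ satisfying $P_\varphi(y,x)$ lexicographically: first by a fixed order on the finitely many $\varphi$, then by $\sqsubset$, then by $<_{\varphi,y}$. Adding a top element $\infty$ gives a prewellorder.

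Obtain $\chi^a$ from $\chi$ by restricting each unnegated atom $P_\varphi(s,t)$ to triples below $a$. Items 1 and 3 of Lemma 5.2 are immediate. If $P_\varphi(s,t)^a$ holds, then its unfolding holds at $b=\langle\varphi,s,t\rangle<a$. This follows from Proposition 4.1(b), because the occurrences arising from $X$ become $\{x:x<_{\varphi,s}t\}$, while those arising from $Y$ are guarded by $z\sqsubset s$ and keep their meaning.

Hence Lemma 5.3 holds with $m=1$ for all links except unfoldings of negated atoms. These preserve truth, and we assign them no arcs. The argument of Section 5.4 now applies unchanged. ∎

## 7 A fixed inductive definition is not enough

Let $\mathsf{ID}(\varphi)$ and $\mathsf{CID}(\varphi)$ be the restrictions of $\mathsf{ID}_1$ and $\mathsf{CID}_1$ to the inductive predicates $N$ and $I_\varphi$. By Corollary 6.1, $\mathsf{CID}(\varphi)$ is always contained in $\mathsf{ID}_1$. The following separation is therefore as large as possible for arithmetical formulas.

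**Theorem 7.1 (Maximal separation).** *There is a positive arithmetical operator $\varphi$ such that $\mathsf{ID}(\varphi)$ is conservative over $\mathsf{PA}$, whereas $\mathsf{CID}(\varphi)$ has exactly the arithmetical theorems of $\mathsf{ID}_1$. In particular, $\mathsf{CID}(\varphi)$ proves the consistency of $\mathsf{PA}$.*

We use a positive truth definition in the style of Kripke [9], with one extra clause that makes everything true as soon as a contradiction is.

### 7.1 The operator

A *position* is a triple $\langle e,c,s\rangle$, where $e$ and $c$ code arithmetical formulas with a unary predicate variable $X$, positive in $X$, and $s$ codes an assignment. Let $[a]$ be the assignment giving the distinguished variable $x$ the value $a$. We write $y\lhd z$ if $y$ is a *component* of the position $z=\langle e,c,s\rangle$, defined as follows.

- If $c$ is $c_0\wedge c_1$ or $c_0\vee c_1$, the components are the two $\langle e,c_i,s\rangle$.
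- If $c$ is $\forall v\,c'$ or $\exists v\,c'$, they are all the $\langle e,c',s[v\mapsto k]\rangle$.
- If $c$ is $X(t)$, the only component is $\langle e,e,[s(t)]\rangle$.
- If $c$ is an arithmetical literal, there are none.

Let $C(z)$ say that $z$ is a position whose formula $c$ is a conjunction, a universal formula, an atom $X(t)$, or an arithmetical literal true under $s$. Let $D(z)$ say that $z$ is any other position. Write $z\perp z'$ if $z=\langle e,c,s\rangle$ and $z'=\langle e,\neg c,s\rangle$ for some $c$ not containing $X$. Then $\mathsf{PA}$ proves:

(†) The relation $\perp$ is symmetric. If $z\perp z'$, then one of $z,z'$ satisfies $C$ and the other $D$, and every $y\lhd z$ has $y\perp y'$ for some $y'\lhd z'$.

Define
$$\tau(X,z):=\big(C(z)\wedge\forall y(y\lhd z\to X(y))\big)\vee\big(D(z)\wedge\exists y(y\lhd z\wedge X(y))\big),$$
$$\varphi(X,z):=\tau(X,z)\vee\exists y,y'\,\big(y\perp y'\wedge X(y)\wedge X(y')\big).$$

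Write $I$ for $I_\varphi$. For any formula $\psi(z)$, put $\psi_e(a):=\psi(\langle e,e,[a]\rangle)$. For each fixed $\chi(X)$ positive in $X$, induction on $\chi$ gives a proof, from $\mathsf{PA}$, of:

(‡) If $\psi$ is closed under $\tau$ and $\chi(\psi_e)$ holds under $s$, then $\psi(\langle e,\ulcorner\chi\urcorner,s\rangle)$.

### 7.2 The inductive theory is weak

**Lemma 7.2.** *$\mathsf{ID}(\varphi)$ is conservative over $\mathsf{PA}$.*

*Proof.* Interpret both $N$ and $I$ as the set of all numbers. Only (Least) for $I$ needs attention. Let $\psi(z,w)$ be arithmetical, with its parameters coded by $w$, and fix a formula code $e$. The diagonal lemma gives $\lambda$ with
$$\mathsf{PA}\vdash\lambda(w)\leftrightarrow\neg\psi(\langle e,\ulcorner\lambda\urcorner,[w]\rangle,w).$$

Reason in $\mathsf{PA}$, and suppose $\psi(-,w)$ is closed under $\varphi$. By (‡), $\lambda(w)$ implies $\psi(\langle e,\ulcorner\lambda\urcorner,[w]\rangle,w)$, so $\lambda(w)$ is false. Hence $\psi(-,w)$ holds of $\langle e,\ulcorner\lambda\urcorner,[w]\rangle$ by the equivalence, and of $\langle e,\ulcorner\neg\lambda\urcorner,[w]\rangle$ by (‡). The last disjunct of $\varphi$ now gives $\forall z\,\psi(z,w)$, as required. ∎

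### 7.3 The cyclic theory is strong

**Lemma 7.3 (Consistency).** *$\mathsf{CID}(\varphi)$ proves the sequent $S$ given by $z\perp z',I(z),I(z')\Rightarrow$.*

*Proof.* Unfold both atoms on the left and split the disjunctions. There are three cases.

1. If either unfolding yields the last disjunct of $\varphi$, decomposing it gives $y\perp y',I(y),I(y')$.
2. If both yield the $C$-disjunct, or both yield the $D$-disjunct, close the branch by a cut with (†).
3. Otherwise, say $z$ yields the $D$-disjunct and $z'$ the $C$-disjunct. The former gives $y\lhd z$ and $I(y)$. A cut with (†) gives $y'\lhd z'$ with $y\perp y'$. Instantiating the universal formula from $z'$ gives $I(y')$.

In cases 1 and 3, return to $S$ by weakening and substitution.

An infinite branch either ends up in a cyclic proof of (†), or returns to $S$ infinitely often. In the latter case, each of the two atoms at a return is reached from an atom at the previous visit, by links on the left that include an unfolding. König's lemma gives a progressing trace. ∎

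*Proof of Theorem 7.1.* By Lemma 7.2 and Corollary 6.1, it remains to interpret $\mathsf{ID}_1$ in $\mathsf{CID}(\varphi)$, leaving arithmetical formulas unchanged. By Proposition 3.3 and Lemma 7.3, we may reason in $\mathsf{ID}(\varphi)$ together with $S$.

First, $I$ is the least set closed under $\tau$. It is certainly closed under $\tau$. If $\psi$ is closed under $\tau$, then by $S$ the last disjunct of $\varphi$ fails for $\psi\cap I$. So $\psi\cap I$ is closed under $\varphi$, and $I\subseteq\psi$.

Now let $\theta(X,x)$ be a positive arithmetical operator with code $e$, and interpret $I_\theta(a)$ as $I(\langle e,e,[a]\rangle)$. Axiom (Pre) is an instance of (‡).

For (Least), suppose $\psi$ is closed under $\theta$. Let $\psi'(z)$ be the finite conjunction, over the subformulas $\chi$ of $\theta$, of the statements "if $z=\langle e,\ulcorner\chi\urcorner,s\rangle$ then $\chi(\psi)$ holds under $s$". Then $\psi'$ is closed under $\tau$. The case $\chi=X(t)$ uses the closure of $\psi$ under $\theta$, and the other cases are immediate. Hence $I\subseteq\psi'$. So $I(\langle e,e,[a]\rangle)$ implies $\theta(\psi,a)$, and therefore $\psi(a)$. ∎

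## 8 Conclusions

Over any classical base theory, cycles add no theorems to the induction axioms for positive definitions, provided that new definitions are available. For iterated definitions, the new ones can be taken at the same level. Theorem 7.1 shows that the proviso cannot be dropped even over $\mathsf{PA}$, so the equivalence of [1] does not extend from finitary to arithmetical definitions.

Two questions are not settled here. Our stage comparison argument uses excluded middle, so it gives no corresponding theorem for intuitionistic logic. We also give no bounds on the size of the resulting inductive proofs, or on the quantifier complexity of their invariants.
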